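# Generalized Gauduchon metrics: existence in dimension at least four, obstructions in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every compact complex manifold of dimension $n\ge4$ carries a $k$-Gauduchon metric for each $1\le k\le n-2$, and that these metrics are $C^0$-dense among Hermitian metrics. In dimension three there are obstructions. We determine exactly which nilmanifolds with invariant complex structure, which Fujiki threefolds, and which principal elliptic bundles over Kähler surfaces carry a 1-Gauduchon metric. In particular, the Iwasawa manifold carries none. This answers two questions of Fu, Wang and Wu, and completes the existence theorem of Fino and Ugarte to a classification.

## 1. Introduction

Let $X$ be a compact connected complex manifold of dimension $n$. A *metric* is a smooth positive $(1,1)$-form $\omega$. Put
$$G_k(\omega)=i\partial\bar\partial(\omega^k)\wedge\omega^{n-k-1}.$$
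The metric is *$k$-Gauduchon* if $G_k(\omega)=0$, and *pluriclosed* if $\partial\bar\partial\omega=0$. Every conformal class contains an $(n-1)$-Gauduchon metric [Ga].

For $1\le k\le n-2$, Fu, Wang and Wu proved the following [FWW, Corollary 4, Theorem 6, Propositions 9 and 12].

- **(F1)** There is a unique constant $\gamma_k(\omega)$ for which $\frac i2\partial\bar\partial(u\omega^k)\wedge\omega^{n-k-1}=\gamma_k(\omega)u\omega^n$ has a smooth solution $u>0$. If $\gamma_k(\omega)=0$, then $u^{1/k}\omega$ is $k$-Gauduchon.
- **(F2)** The constant $\gamma_k$ is continuous along smooth paths of metrics. It is positive, zero or negative if and only if some conformal metric has $G_k$ everywhere positive, zero or negative, respectively.
- **(F3)** If $n=3$, some metric has $\gamma_1>0$.

Let $\Xi_k(X)\subset\{-1,0,1\}$ be the set of signs taken by $\gamma_k$. Thus $X$ has a $k$-Gauduchon metric exactly when $0\in\Xi_k(X)$. Fu, Wang and Wu asked whether $\Xi_k(X)=\{-1,0,1\}$ always holds, and whether $\Xi_k(X)$ is invariant under modifications.

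### Previous results

Existence has been established on particular families:

- on $S^5\times S^1$ [FWW];
- on certain nilmanifolds, products of Sasakian manifolds, circle bundles and twists, by Fino and Ugarte [FU];
- on further nilmanifolds of higher dimension [LU, LUV].

Recently Chen and Zhang [CZ] extended (F1) to singular spaces and showed that each of the signs $\pm1$ passes from a manifold to its blow-ups. Luo [Lu] gave a parabolic proof of (F1).

The known obstructions concern individual conformal classes or invariant metrics. For instance, a balanced non-Kähler metric has $\gamma_k>0$ [IP, Lemma 3.7]. To my knowledge, there was no general existence theorem, and no manifold was known to have no $k$-Gauduchon metric.

We recall the nilmanifold theorem of [FU]. An invariant complex structure on a nilmanifold of real dimension six has an invariant $(1,0)$-coframe with $d\varphi^1=0$ and one of the following forms [FU, Proposition 3.1]:
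$$d\varphi^2=\nu\varphi^{1\bar1},\qquad d\varphi^3=\rho\varphi^{12}+(1-\nu)A\varphi^{1\bar1}+B\varphi^{1\bar2}+C\varphi^{2\bar1}+(1-\nu)D\varphi^{2\bar2};\tag{I}$$
$$d\varphi^2=\varphi^{13}+\varphi^{1\bar3},\qquad d\varphi^3=i\nu\varphi^{1\bar1}\pm i(\varphi^{1\bar2}-\varphi^{2\bar1}).\tag{II}$$
Here $\nu,\rho\in\{0,1\}$ and $A,B,C,D\in\mathbb C$. Put
$$K=\rho+|B|^2+|C|^2-2(1-\nu)\operatorname{Re}(A\bar D)\ \text{ in case (I)},\qquad K=1\ \text{ in case (II)}.$$
Fino and Ugarte showed that an *invariant* 1-Gauduchon metric exists exactly when $K=0$, and that a non-invariant one exists when $K<0$. Their results leave the case $K>0$ open.

### New results

**Theorem A.** Let $X$ be any compact complex manifold of dimension $n\ge4$, and let $1\le k\le n-2$. Then $\Xi_k(X)=\{-1,0,1\}$. Moreover, every metric on $X$ is a $C^0$-limit of smooth $k$-Gauduchon metrics.

**Theorem B.** Let $X$ be a nilmanifold of real dimension six with an invariant complex structure. Then $\Xi_1(X)$ equals $\{-1,0,1\}$, $\{0,1\}$ or $\{1\}$ according as $K<0$, $K=0$ or $K>0$. In particular, $X$ has a 1-Gauduchon metric, invariant or not, if and only if $K\le0$. When $K=0$, every such metric is pluriclosed.

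The Iwasawa manifold has $K=1$, so it has no 1-Gauduchon metric. The family $J_t$ of [FU, Example 3.7] has $K=2-2/t$, so it has one exactly for $0<t\le1$. Existence is therefore not stable under small deformations.

We deduce Theorem B from the following theorem and from a classification for principal elliptic bundles, Theorem D in Section 5.

**Theorem C.** Let $X$ be a compact complex threefold such that either

1. $X$ is in Fujiki's class $\mathcal C$, or
2. there is a holomorphic submersion from $X$ onto a curve with connected Kähler fibres.

Then $\gamma_1\ge0$ for all metrics, and every 1-Gauduchon metric is pluriclosed. In case 1, $X$ has a 1-Gauduchon metric if and only if it is Kähler.

Hironaka's non-Kähler Moishezon threefold [Hi] therefore has $\Xi_1=\{1\}$, while its projective modifications have $\Xi_1=\{0,1\}$. So **both questions of Fu, Wang and Wu have the answer yes for $n\ge4$ and no for $n=3$.**

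**Remark.** The arXiv version of [FWW] asserts that a balanced metric on Calabi's threefolds has $\gamma_1<0$, and deduces that these threefolds have 1-Gauduchon metrics. That sign is incompatible with [IP, Lemma 3.7]. Calabi's threefolds satisfy hypothesis 2 of Theorem C and have no pluriclosed metric [Fe], so they have no 1-Gauduchon metric.

The proof of Theorem A uses rapid oscillations, in the spirit of Nash [Na] and of Lohkamp's flexibility results for scalar curvature [Lo]. It also uses correctors as in Evans's perturbed test function method [Ev]. The obstructions come from Hodge index inequalities for $\int i\partial\bar\partial h\wedge h$.

## 2. Dimension at least four

Fix $n\ge4$ and $1\le k\le n-2$. The product rule gives
$$G_k(\omega)=k\,i\partial\bar\partial\omega\wedge\omega^{n-2}+k(k-1)\,i\partial\omega\wedge\bar\partial\omega\wedge\omega^{n-3}.\tag{2.1}$$
This also holds with $n-1$ in place of $k$, so
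$$G_k=\frac{k(n-k-1)}{n-2}\,G_1+\frac{k(k-1)}{(n-1)(n-2)}\,G_{n-1}.\tag{2.2}$$
With $\Omega=\omega^{n-1}$, define
$$\mathcal L_\omega u=i\partial\bar\partial u\wedge\Omega+\tfrac{k}{n-1}\left(i\partial u\wedge\bar\partial\Omega-i\bar\partial u\wedge\partial\Omega\right).$$
Then $i\partial\bar\partial(u\omega^k)\wedge\omega^{n-k-1}=\mathcal L_\omega u+uG_k(\omega)$.

**Proposition 2.1.** Let $\omega$ be a metric, $\Phi$ a smooth real $(n,n)$-form compactly supported in a holomorphic chart $U$, and $f:X\to\mathbb R^m$ a smooth map. For small $\varepsilon>0$ there are metrics $\omega_\varepsilon$ and smooth maps $f_\varepsilon$ such that, as $\varepsilon\to0$, we have $f_\varepsilon\to f$ in $C^1$ and
$$\omega_\varepsilon\to\omega,\qquad G_k(\omega_\varepsilon)\to G_k(\omega)+\Phi,\qquad \mathcal L_{\omega_\varepsilon}f_\varepsilon\to\mathcal L_\omega f\qquad\text{in }C^0.$$
Suppose the data depend smoothly on $s\in[-1,1]$, with $\Phi$ supported in a fixed compact subset of $U$. Then $\omega_\varepsilon$ and $f_\varepsilon$ depend smoothly on $s$, and the convergence is uniform in $s$.

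The maps $f_\varepsilon$ are needed only for the density statement in Theorem A.

*Proof.* **Step 1: oscillating forms.** Put $a=dz_1$ and $b=dz_2$. We work with finite sums $F=\sum_j\varepsilon^jF_j$, where each $F_j$ is a trigonometric polynomial in two angles $x,y$ whose coefficients are smooth forms on $U$. Such a sum becomes a form on $U$ after the substitution
$$x=\varepsilon^{-2}(z_1+\bar z_1),\qquad y=\varepsilon^{-2}(z_2+\bar z_2).$$
Write $F=O(\varepsilon^r)$ if $F_j=0$ for $j<r$. This implies the corresponding uniform bound on compact sets.

On these sums, $\partial$ acts as the usual operator on the coefficients plus $\varepsilon^{-2}D$, where
$$D=a\wedge\partial_x+b\wedge\partial_y.$$
The same holds for $\bar\partial$ and $\bar D$. Let $\langle F\rangle$ denote the mean over the angles. Taking the mean commutes with $\partial$ and $\bar\partial$. Hence
$$F=O(\varepsilon)\quad\Longrightarrow\quad\langle\partial F\rangle,\ \langle\bar\partial F\rangle,\ \langle\partial\bar\partial F\rangle=O(\varepsilon).\tag{2.3}$$
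We combine this with the following identity for forms of even degree:
$$\partial\bar\partial g\wedge\Theta-g\wedge\partial\bar\partial\Theta=\partial\bar\partial(g\wedge\Theta)-\partial(g\wedge\bar\partial\Theta)+\bar\partial(g\wedge\partial\Theta).\tag{2.4}$$

For a scalar trigonometric polynomial $v$, put $\Delta v=iD\bar Dv\wedge\omega^{n-1}$. This operator multiplies $e^{i(px+qy)}$ by $-i\xi\wedge\bar\xi\wedge\omega^{n-1}$, where $\xi=pa+qb$. For $(p,q)\ne(0,0)$ the multiplier vanishes nowhere. Thus, for any real top-degree trigonometric polynomial $R$ with $\langle R\rangle=0$, the equation $\Delta v=R$ has a unique solution of mean zero. It is real and vanishes at those points of $U$ where $R$ does.

**Step 2: the perturbation.** Apply Gram–Schmidt to $dz_1,\dots,dz_n$. This gives $\omega=i\sum e_j\wedge\bar e_j$, where $e_1,e_2$ span the same plane as $a,b$. Put
$$\sigma=i(e_3\wedge\bar e_4+e_4\wedge\bar e_3).$$
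Then $\sigma^2=-2(ie_3\wedge\bar e_3)\wedge(ie_4\wedge\bar e_4)$. So the following are positive volume forms on $U$:
$$V_1=-\tfrac14\,\sigma^2\wedge(ia\wedge\bar a+ib\wedge\bar b)\wedge\omega^{n-3},$$
$$V_2=-\tfrac{n-3}4\,\sigma^2\wedge(ia\wedge\bar a)\wedge(ib\wedge\bar b)\wedge\omega^{n-4}.$$
Choose real $\lambda,\chi\in C_c^\infty(U)$ with $\lambda=1$ on $\operatorname{supp}\Phi$ and $\chi=1$ on $\operatorname{supp}\lambda$. Define $\mu\in C_c^\infty(U)$ by
$$\mu V_2=\lambda V_1-\frac{\Phi}{k(n-k-1)}.$$
Then $\chi\mu=\mu$ and
$$k(n-k-1)(\lambda^2V_1-\lambda\mu V_2)=\Phi.\tag{2.5}$$

Set
$$\omega_\varepsilon=\omega+\bar\partial\alpha+\partial\bar\alpha+g,$$
where
$$\alpha=\varepsilon^3(\mu\cos x\;e_3+\chi\cos y\;e_4),$$
$$g=\varepsilon^2g_0+(\varepsilon^3v_3+\varepsilon^4v_4)\,\omega,\qquad g_0=\lambda\cos x\cos y\;\sigma.$$
The real trigonometric polynomials $v_3,v_4$ are chosen in Step 4. For any choice of them,
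$$\omega_\varepsilon=\omega+O(\varepsilon),\qquad\partial\omega_\varepsilon=\varepsilon^{-1}\tau+O(1),\qquad\partial\bar\partial\omega_\varepsilon=\varepsilon^{-2}D\bar Dg_0+O(\varepsilon^{-1}),\tag{2.6}$$
where
$$\tau=-\mu\cos x\;a\wedge\bar a\wedge e_3-\chi\cos y\;b\wedge\bar b\wedge e_4.$$
Direct multiplication gives
$$i\tau\wedge\bar\tau=\mu\cos x\cos y\;(ia\wedge\bar a)\wedge(ib\wedge\bar b)\wedge\sigma,\tag{2.7}$$
$$D\bar Dg_0=\lambda\left[-\cos x\cos y\,(a\wedge\bar a+b\wedge\bar b)+\sin x\sin y\,(a\wedge\bar b+b\wedge\bar a)\right]\wedge\sigma.\tag{2.8}$$
If $\eta$ is generated by $a,\bar a,b,\bar b$, then any top-degree product $\eta\wedge\sigma\wedge\omega^j$ vanishes, because $\sigma$ is off-diagonal in $e_3,e_4$. So the terms of order $\varepsilon^{-2}$ in (2.1) vanish, and
$$G_k(\omega_\varepsilon)=O(\varepsilon^{-1}).\tag{2.9}$$

**Step 3: the mean.** We claim that, for any $v_3,v_4$,
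$$\langle G_k(\omega_\varepsilon)\rangle=G_k(\omega)+\Phi+O(\varepsilon).\tag{2.10}$$
By (2.3), $\langle G_{n-1}(\omega_\varepsilon)\rangle=G_{n-1}(\omega)+O(\varepsilon)$.

To treat $G_1$, put $\Theta=\omega_\varepsilon^{n-2}$. Since $\partial\bar\partial\omega_\varepsilon=\partial\bar\partial\omega+\partial\bar\partial g$,
$$G_1(\omega_\varepsilon)=G_1(\omega)+i\partial\bar\partial g\wedge\Theta+O(\varepsilon).$$
The forms $g\wedge\Theta$, $g\wedge\partial\Theta$ and $g\wedge\bar\partial\Theta$ are $O(\varepsilon)$. By (2.3), (2.4) and (2.6),
$$\begin{aligned}
\langle i\partial\bar\partial g\wedge\Theta\rangle&=\langle g\wedge i\partial\bar\partial\Theta\rangle+O(\varepsilon)\\
&=(n-2)\left\langle g_0\wedge\left[iD\bar Dg_0\wedge\omega^{n-3}+(n-3)\,i\tau\wedge\bar\tau\wedge\omega^{n-4}\right]\right\rangle+O(\varepsilon)\\
&=(n-2)(\lambda^2V_1-\lambda\mu V_2)+O(\varepsilon).
\end{aligned}$$
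The last line uses (2.7), (2.8) and $\langle\cos^2x\cos^2y\rangle=\frac14$. Now (2.2) and (2.5) give (2.10).

**Step 4: removing the oscillating part.** Let $j\in\{3,4\}$. Adding $\varepsilon^jv\omega$ to $\omega_\varepsilon$ changes $\partial\omega_\varepsilon$ by $O(\varepsilon^{j-2})$. It changes $\partial\bar\partial\omega_\varepsilon$ by $\varepsilon^{j-4}D\bar Dv\wedge\omega+O(\varepsilon^{j-2})$. By (2.1) and (2.6), it changes $G_k$ by
$$k\varepsilon^{j-4}\Delta v+O(\varepsilon^{j-3}).$$

Start with $v_3=v_4=0$. By (2.10), the coefficient of $\varepsilon^{-1}$ in (2.9) has mean zero. By Step 1 we can choose $v_3$ to cancel it. Then choose $v_4$ to cancel the mean-zero part of the resulting coefficient of $\varepsilon^0$. By (2.10),
$$G_k(\omega_\varepsilon)=G_k(\omega)+\Phi+O(\varepsilon).$$
All changes are supported in $\operatorname{supp}\chi$. So $\omega_\varepsilon$ extends by $\omega$ to $X$, and it is positive for small $\varepsilon$.

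**Step 5: the maps.** Put $\Omega_\varepsilon=\omega_\varepsilon^{n-1}$. By (2.6), $d\Omega_\varepsilon=O(\varepsilon^{-1})$ and $\partial\bar\partial\Omega_\varepsilon=O(\varepsilon^{-2})$. Hence $\mathcal L_{\omega_\varepsilon}f=O(\varepsilon^{-1})$, and by (2.3) its mean is $\mathcal L_\omega f+O(\varepsilon)$.

Suppose $w=O(\varepsilon^3)$. By (2.3), (2.4) and the product rule, the mean of each term of $\mathcal L_{\omega_\varepsilon}w$ is a constant multiple of $\langle w\,\partial\bar\partial\Omega_\varepsilon\rangle$, up to $O(\varepsilon)$. Therefore $\langle\mathcal L_{\omega_\varepsilon}w\rangle=O(\varepsilon)$. Also, for a trigonometric polynomial $v$,
$$\mathcal L_{\omega_\varepsilon}(\varepsilon^jv)=\varepsilon^{j-4}\Delta v+O(\varepsilon^{j-3}).$$
As in Step 4, we can choose $w_3$ and then $w_4$ so that $f_\varepsilon=f+\varepsilon^3w_3+\varepsilon^4w_4$ satisfies $\mathcal L_{\omega_\varepsilon}f_\varepsilon=\mathcal L_\omega f+O(\varepsilon)$. Moreover $d(f_\varepsilon-f)=O(\varepsilon)$.

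Finally, once $\lambda$ and $\chi$ are fixed, everything above is given by formulas that are smooth in the data and their derivatives. This proves the statement with a parameter. ∎

### Proof of Theorem A

Fix a metric $\omega$, a smooth embedding $f:X\to\mathbb R^m$, and $\delta>0$. Use a partition of unity to write $s\delta\omega^n-G_k(\omega)$, for $s\in[-1,1]$, as a finite sum of forms supported in charts. Apply Proposition 2.1 to these forms in turn, each time starting from the metric and map just constructed. We obtain smooth families $\omega_s$ and $f_s$ with
$$\|\omega_s-\omega\|_{C^0}+\|f_s-f\|_{C^1}+\|\mathcal L_{\omega_s}f_s-\mathcal L_\omega f\|_{C^0}<\delta,\tag{2.11}$$
$$\left|G_k(\omega_s)/\omega^n-s\delta\right|<\delta.\tag{2.12}$$
In particular $G_k(\omega_{-1})<0<G_k(\omega_1)$. By (F2), $\gamma_k(\omega_s)=0$ for some $s$. Thus $\Xi_k(X)=\{-1,0,1\}$.

For this $s$, let $u$ be the function in (F1), normalized by $\max u=1$. The metric $u^{1/k}\omega_s$ is $k$-Gauduchon. It remains to prove that $u\to1$ uniformly as $\delta\to0$. The function $w=1-u$ is nonnegative and vanishes somewhere. By (2.12),
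$$|\mathcal L_{\omega_s}w/\omega^n|=|uG_k(\omega_s)/\omega^n|\le2\delta.$$

Let $B_r\subset\mathbb R^{2n}$ be the ball of radius $r$ about the origin. Composing $f$ with suitable affine maps gives finitely many real charts $\phi$ whose images contain $\overline{B_4}$, and such that the sets $\phi^{-1}(B_1)$ cover $X$. Let $\phi_s$ be the corresponding compositions with $f_s$. For small $\delta$, (2.11) shows that $\phi_s$ is a chart on $\phi^{-1}(B_4)$, that its image contains $B_3$, and that it maps $\phi^{-1}(B_1)$ into $B_2$.

In the coordinates $\phi_s$, the chain rule gives $\mathcal L_{\omega_s}/\omega^n=a^{pq}\partial_p\partial_q+b^p\partial_p$, with
$$a^{pq}=\operatorname{Re}\frac{i\partial\phi_s^p\wedge\bar\partial\phi_s^q\wedge\omega_s^{n-1}}{\omega^n},\qquad b^p=\frac{\mathcal L_{\omega_s}\phi_s^p}{\omega^n}.$$
By (2.11), these coefficients are bounded and $(a^{pq})$ is uniformly elliptic, with constants independent of small $\delta$. The Krylov–Safonov Harnack inequality [GT, Theorems 9.20 and 9.22] depends only on these constants. It gives
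$$\sup_{\phi^{-1}(B_1)}w\le C\Big(\inf_{\phi^{-1}(B_1)}w+\delta\Big).$$
Starting at a zero of $w$ and passing through the finite cover, we get $\sup_Xw\le C'\delta$. ∎

## 3. A quadratic form on threefolds

From now on $n=3$. For real $(1,1)$-forms put
$$Q(h,h')=\int_Xi\partial\bar\partial h\wedge h',\qquad Q(h)=Q(h,h)=-\int_Xi\partial h\wedge\bar\partial h.$$
By Stokes' theorem $Q$ is symmetric. Hence $Q(h)$ depends only on $\partial\bar\partial h$.

Let $\omega$ be a metric and $u$ a real function. Expanding $\partial(u\omega)\wedge\bar\partial(u\omega)$ and integrating the two mixed terms by parts gives
$$Q(u\omega)=\int_Xu^2G_1(\omega)-\int_Xi\partial u\wedge\bar\partial u\wedge\omega^2.\tag{3.1}$$

**Lemma 3.1.**

(a) If for every metric $\omega$ there is $u>0$ with $Q(u\omega)\ge0$, then $-1\notin\Xi_1(X)$. If one can always achieve $Q(u\omega)>0$, then $\Xi_1(X)=\{1\}$.

(b) If $-1\notin\Xi_1(X)$, then every 1-Gauduchon metric on $X$ is pluriclosed.

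*Proof.* Part (a) follows from (3.1) and (F2).

For (b) we adapt Bourguignon's deformation argument for scalar-flat metrics. Suppose $G_1(\omega)=0$ but $\partial\bar\partial\omega\ne0$. Choose $h$ with $Q(\omega,h)<0$. The operator $v\mapsto i\partial\bar\partial(v\omega)\wedge\omega$ is elliptic and symmetric. By (3.1) its kernel consists of the constants, so its image consists of the top forms of integral zero. Now
$$\frac d{dt}\Big|_{t=0}G_1\big(\omega+t(h+v\omega)\big)=i\partial\bar\partial h\wedge\omega+i\partial\bar\partial\omega\wedge h+i\partial\bar\partial(v\omega)\wedge\omega.$$
The first two terms have total integral $2Q(\omega,h)<0$. We can therefore choose $v$ so that the right side is negative everywhere. Then $G_1<0$ for small $t>0$, a contradiction. ∎

We need three further standard facts.

First, let $\beta\ge0$ be a closed $(1,1)$-form of rank at least two everywhere, and let $\omega$ be a metric. Then $\omega\wedge\beta$ is a strictly positive $(2,2)$-form, hence the square of a metric [Mi]. Gauduchon's theorem gives $u>0$ with
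$$\partial\bar\partial(u\omega)\wedge\beta=0.\tag{3.2}$$

Second, let $\eta$ be a $(1,0)$-form on a compact complex surface $S$. Since $\int_Sd\eta\wedge d\bar\eta=0$,
$$\int_S\bar\partial\eta\wedge\partial\bar\eta=-\int_S\partial\eta\wedge\overline{\partial\eta}\le0.\tag{3.3}$$

Third, let $h$ be a real $(1,1)$-form on a compact Kähler manifold with Dolbeault Green operator $\mathcal G$. Put $\eta=\bar\partial^*\mathcal Gh$ and $h^\sharp=h-\bar\partial\eta-\partial\bar\eta$. The form $\partial h$ has no harmonic part, and the Kähler identities give $\bar\partial\bar\partial^*\mathcal G\partial h=\partial\bar\partial\eta$. Hence
$$\partial h^\sharp=\bar\partial^*\mathcal G\,\bar\partial\partial h.\tag{3.4}$$

## 4. Proof of Theorem C

It suffices to show that $-1\notin\Xi_1(X)$. The remaining assertions then follow from Lemma 3.1(b) and Chiose's theorem [Ch] that a manifold in class $\mathcal C$ with a pluriclosed metric is Kähler.

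### Kähler threefolds

Let $\beta$ be a Kähler form and $\omega$ any metric. Take $h=u\omega$ as in (3.2). Wedge product with $\beta$ commutes with $\mathcal G$, and its commutator with $\bar\partial^*$ is a constant multiple of $\partial$. The form $\bar\partial\partial h$ is annihilated both by $\partial$ and by wedge product with $\beta$. So (3.4) gives $\beta\wedge\partial h^\sharp=0$.

A primitive $(2,1)$-form $\tau$ satisfies $-i\tau\wedge\bar\tau\ge0$. Therefore
$$Q(u\omega)=Q(h^\sharp)\ge0,\tag{4.1}$$
and Lemma 3.1(a) applies.

### Class $\mathcal C$

This case could be deduced from the Kähler case and the blow-up theorem of [CZ]. We give a direct proof.

Let $p:Y\to X$ be a modification with $(Y,\beta)$ Kähler. It is an isomorphism over the complement of an analytic set $Z\subset X$ of dimension at most one. Suppose that $\omega$ is a metric on $X$ with $G_1(\omega)\le-c\,\omega^3$ for some $c>0$.

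*Claim.* For each $\delta>0$ there is a smooth real function $\psi$ on $X$ such that $i\partial\psi\wedge\bar\partial\psi\le\delta^2\omega$ on $X$ and $i\partial\bar\partial\psi\wedge\omega>\omega^2$ near $Z$.

Let $\zeta\in C_c^\infty(\mathbb R)$ equal the identity near $0$. Let $F$ be a local holomorphic submersion to $\mathbb C^2$ or $\mathbb C^3$, and let $\chi\ge0$ be a cutoff function in its domain. The functions $\chi r^2\zeta(|F|^2/r^2)$ tend to zero in $C^1$ as $r\to0$. Along $F^{-1}(0)$, their $i\partial\bar\partial$ equals $\chi\sum_j i\,dF_j\wedge d\bar F_j$, independently of $r$. The product of this form with $\omega$ is strictly positive where $\chi>0$.

First take large multiples of such functions at the finitely many singular or isolated points of $Z$, with $F$ a centred coordinate system and $r$ small. This gives the required Hessian inequality near those points. Cover the remaining compact part of $Z$ by finitely many open sets in which $Z=F^{-1}(0)$ for a submersion $F$ to $\mathbb C^2$. Add large multiples of the corresponding functions, again with $r$ small. Their contributions are semipositive at every point of $Z$. The inequality then holds on $Z$, hence near $Z$. This proves the claim.

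Put $\alpha=p^*\omega$, and write $\psi$ also for $p^*\psi$. For $u>0$ on $Y$, set
$$I=\int_Yu^2\alpha^2\wedge\beta,\qquad E=\int_Yi\partial u\wedge\bar\partial u\wedge\alpha\wedge\beta,\qquad M=\int_Yu^2\alpha^3.$$
Since $\alpha$ is positive off $p^{-1}(Z)$, the claim gives a constant $C_\psi$ with
$$\alpha^2\wedge\beta\le i\partial\bar\partial\psi\wedge\alpha\wedge\beta+C_\psi\alpha^3\quad\text{on }Y.$$
On $X$ we have $\operatorname{Re}(i\bar\partial\psi\wedge\partial\omega)\le C_1\delta\omega^2$, with $C_1$ depending only on $\omega$. Stokes' theorem and Cauchy–Schwarz then give
$$\begin{aligned}
\int_Yu^2\,i\partial\bar\partial\psi\wedge\alpha\wedge\beta&=-2\int_Yu\,i\partial u\wedge\bar\partial\psi\wedge\alpha\wedge\beta+\int_Yu^2\,i\bar\partial\psi\wedge\partial\alpha\wedge\beta\\
&\le\delta(E+I)+C_1\delta I.
\end{aligned}$$
For small $\delta$ it follows that $I\le2\delta E+2C_\psi M$.

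Choose $C>0$ with $i\partial\bar\partial\omega\le C\omega^2$, and fix such a small $\delta\le1/C$. By (3.1) on $Y$,
$$Q\big(u(\alpha+\varepsilon\beta)\big)\le-cM+C\varepsilon I-2\varepsilon E\le(-c+2CC_\psi\varepsilon)M.$$
For small $\varepsilon>0$ this is negative for every $u>0$. That contradicts (4.1) for the metric $\alpha+\varepsilon\beta$ on $Y$.

### Submersions onto a curve

Let $\pi:X\to\Sigma$ have connected Kähler fibres $S_t$, and let $\omega$ be any metric.

**Normalization.** Choose $u>0$ such that $u\omega$ is $\partial\bar\partial$-closed on each fibre. Such a $u$ can be taken smooth on $X$, because the Gauduchon factors span the one-dimensional kernels of a smooth family of elliptic operators.

By [KS] and a partition of unity on $\Sigma$, the fibres carry a smooth family of Kähler metrics. Their Green operators vary smoothly, since the Hodge numbers are constant. Apply (3.4) on each fibre and extend the resulting $(1,0)$-forms to a form $\eta$ on $X$. Then
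$$h=u\omega-\bar\partial\eta-\partial\bar\eta$$
is closed on each fibre. By (3.3), $\int_{S_t}h^2\ge\int_{S_t}(u\omega)^2>0$. Multiplying $u$ and $\eta$ by the same positive function on $\Sigma$, we arrange that
$$\int_{S_t}h^2=1\quad\text{for all }t.\tag{4.2}$$
Since $Q(u\omega)=Q(h)$, it suffices to prove $Q(h)\ge0$.

**The inequality.** Let $t$ be a local coordinate on $\Sigma$. Since $\partial h$ vanishes on the fibres, we can write
$$\partial h=dt\wedge\sigma+d\bar t\wedge\tau,$$
with $\sigma$ of type $(1,1)$ and $\tau$ of type $(2,0)$. Then
$$-i\partial h\wedge\bar\partial h=i\,dt\wedge d\bar t\wedge(\tau\wedge\bar\tau-\sigma\wedge\bar\sigma).$$
On the fibres $\tau\wedge\bar\tau\ge0$. It remains to show that $\int_{S_t}\sigma\wedge\bar\sigma\le0$.

The identity $\partial^2h=0$ shows that $\sigma|_{S_t}$ is $\partial$-closed. So $\sigma|_{S_t}=\sigma_0+\partial\bar\xi$, with $\sigma_0$ harmonic and $\xi$ of type $(1,0)$. Applying $\partial$ to (4.2) gives
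$$0=\int_{S_t}\sigma\wedge h=\int_{S_t}\sigma_0\wedge h.$$
The class of $h|_{S_t}$ has positive square, so the Hodge index theorem gives $\int_{S_t}\sigma_0\wedge\bar\sigma_0\le0$. By (3.3),
$$\int_{S_t}\sigma\wedge\bar\sigma=\int_{S_t}\sigma_0\wedge\bar\sigma_0+\int_{S_t}\partial\bar\xi\wedge\bar\partial\xi\le0.$$
Lemma 3.1(a) completes the proof. ∎

## 5. Principal elliptic bundles

Let $\pi:X\to S$ be a holomorphic principal bundle over a compact Kähler surface $(S,\omega_S)$, with fibre an elliptic curve $T$. Let $V$ be a holomorphic vector field generating the action. We omit $\pi^*$ from the notation.

Choose a $T$-invariant $(1,0)$-form $\theta$ with $\theta(V)=1$. Then $d\theta$ is a closed form on $S$ with no $(0,2)$-part. By Hodge theory, after adding a $(1,0)$-form from $S$ to $\theta$, we may assume
$$d\theta=F'+F'',$$
with $F'$ and $F''$ closed, of types $(2,0)$ and $(1,1)$. Put $e=i\theta\wedge\bar\theta$. Then
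$$i\partial\bar\partial e=F'\wedge\overline{F'}-F''\wedge\overline{F''}.\tag{5.1}$$
Let $\kappa$ be the integral of the right side over $S$.

**Theorem D.** The set $\Xi_1(X)$ equals $\{-1,0,1\}$, $\{0,1\}$ or $\{1\}$ according as $\kappa<0$, $\kappa=0$ or $\kappa>0$.

*Proof.* Put $c=\kappa/\int_S\omega_S^2$. Solve the Poisson equation
$$i\partial\bar\partial v\wedge\omega_S=c\,\omega_S^2-i\partial\bar\partial e$$
on $S$, and add a constant to make $v>0$. The metric $v\omega_S+e$ has $G_1=c\,\omega_S^2\wedge e$, so $\operatorname{sgn}\kappa\in\Xi_1(X)$.

By (F2), (F3) and Lemma 3.1(a), it now suffices to show the following: for every metric $\omega$ there are $u>0$ and a constant $c'>0$ with $Q(u\omega)\ge c'\kappa$.

Choose $u$ by (3.2) with $\beta=\omega_S$. Write $u\omega=h_0+h_1$, where $h_0$ is the average of $u\omega$ over $T$. Since $Q$ and $\omega_S$ are $T$-invariant,
$$Q(u\omega)=Q(h_0)+Q(h_1),\qquad\partial\bar\partial h_j\wedge\omega_S=0\quad(j=0,1).$$

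**The part of average zero.** Let $L_V$ denote the Lie derivative. The real operator $P=L_VL_{\bar V}$ is invertible on smooth forms of average zero. Its inverse is convolution over $T$ with a Green function of the flat Laplacian. The inverse commutes with $\partial$, $\bar\partial$, the contractions $\iota_V,\iota_{\bar V}$, and wedge product with $\omega_S$. Define the real $(1,1)$-form
$$g=P^{-1}\iota_{\bar V}\iota_V\,\partial\bar\partial h_1.$$
Since $V$ is holomorphic, $\partial\iota_V+\iota_V\partial=L_V$ and $\bar\partial\iota_V+\iota_V\bar\partial=0$. These identities and their conjugates give $\partial\bar\partial g=\partial\bar\partial h_1$. Also
$$\iota_Vg=\iota_{\bar V}g=0,\qquad g\wedge\omega_S=0.$$
Thus $L_Vg$ is, at each point, a primitive $(1,1)$-form on the two-dimensional horizontal space. The same identities give $\iota_{\bar V}\iota_V(\partial g\wedge\bar\partial g)=L_Vg\wedge\overline{L_Vg}$. A primitive $(1,1)$-form $\sigma$ in dimension two satisfies $\sigma\wedge\bar\sigma\le0$. Therefore
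$$Q(h_1)=Q(g)=-\int_Xe\wedge L_Vg\wedge\overline{L_Vg}\ge0.$$

**The invariant part.** Write
$$h_0=ae+m+\sigma,\qquad m=i(\theta\wedge\bar\eta+\eta\wedge\bar\theta),$$
where the function $a>0$, the $(1,0)$-form $\eta$ and the $(1,1)$-form $\sigma$ come from $S$. Integrating $\partial\bar\partial h_0\wedge\omega_S=0$ over the fibres gives $\partial\bar\partial a\wedge\omega_S=0$. So $a$ is constant.

Both $\partial\bar\partial e$ and $\partial\bar\partial\sigma$ are top forms on $S$, so their products with $m$ and with $\sigma$ vanish. By symmetry of $Q$,
$$Q(h_0)=a^2Q(e)+Q(m).$$
Let $\ell>0$ be the integral of $e$ over a fibre. By (5.1), $Q(e)=\ell\kappa$. Modulo forms from $S$, we have $\partial m=-i\theta\wedge\partial\bar\eta+i\bar\theta\wedge\partial\eta$. Hence, by (3.3),
$$Q(m)=\ell\int_S\left(\partial\eta\wedge\overline{\partial\eta}-\partial\bar\eta\wedge\bar\partial\eta\right)\ge0.$$
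Altogether $Q(u\omega)\ge a^2\ell\kappa$. ∎

## 6. Proof of Theorem B

Write $X=(\Gamma\backslash G,J)$. Let $\mathfrak g$ be the Lie algebra of $G$ and $\mathfrak z$ its centre.

By [FU, Lemma 3.2], an invariant metric $\omega_0$ satisfies $i\partial\bar\partial\omega_0=K\Psi$, where $\Psi$ is a nonzero invariant semipositive $(2,2)$-form. Thus $\operatorname{sgn}K\in\Xi_1(X)$. With (F2) and (F3), this settles the case $K<0$, as in [FU].

If $K>0$, then $Q(\omega_0,\omega)>0$ for every metric $\omega$, so no metric is pluriclosed. By Lemma 3.1(b) and (F3), it remains to prove
$$K\ge0\quad\Longrightarrow\quad-1\notin\Xi_1(X).\tag{6.1}$$

We use Mal'cev's rational structure on $\mathfrak g$ defined by $\Gamma$. The commutator, its centralizer and the terms of the upper central series are rational, and rational ideals give fibrations of $\Gamma\backslash G$. Holomorphic fibrations of this kind are studied in [Ro]; we verify what we need directly. The basic observation is:

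> $(*)$ If $\mathfrak g$ has a rational, $J$-invariant, abelian ideal of real codimension two, then $-1\notin\Xi_1(X)$.

Indeed, such an ideal gives a holomorphic submersion onto an elliptic curve whose fibres are complex tori, and Theorem C applies.

All kernels below are taken in the real algebra $\mathfrak g$.

**Type (I) with $\nu=0$.** Put $\mathfrak v=\ker\varphi^1\cap\ker\varphi^2$. Then $[\mathfrak g,\mathfrak g]\subset\mathfrak v\subset\mathfrak z$.

If $\mathfrak v$ is rational, then $X$ is a principal elliptic bundle over a complex 2-torus, and we may take $\theta=\varphi^3$. The form (5.1) is then $K\,(i\varphi^{1\bar1})\wedge(i\varphi^{2\bar2})$, so Theorem D gives (6.1). This covers the case $\dim[\mathfrak g,\mathfrak g]=2$.

If $\dim[\mathfrak g,\mathfrak g]=1$, then $d\varphi^3$ is a complex multiple of a real form, which must have type $(1,1)$. If this form has complex rank two, then $\mathfrak v=\mathfrak z$ is rational. If it has rank one, then $(*)$ applies to $\mathfrak z$.

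If $\mathfrak g$ is abelian, then $X$ is Kähler and Theorem C applies.

In all remaining cases, the structure equations show that $\mathfrak a=\ker\varphi^1$ is a $J$-invariant abelian ideal of codimension two containing $[\mathfrak g,\mathfrak g]$. We examine whether it is rational.

**Type (II).** The formula for $d\varphi^2$ shows that $\varphi^2$ maps $[\mathfrak g,\mathfrak g]$ onto $\mathbb C$. For $Y\in\mathfrak g$ and $W\in[\mathfrak g,\mathfrak g]$,
$$d\varphi^3(Y,W)=\pm2i\operatorname{Re}\big(\varphi^1(Y)\overline{\varphi^2(W)}\big).$$
So $\mathfrak a$ is the centralizer of $[\mathfrak g,\mathfrak g]$. It is therefore rational, and $(*)$ applies.

**Type (I) with $\nu=1$.** A vector $Y$ is central exactly when $\varphi^1(Y)=0$ and $y=\varphi^2(Y)$ satisfies $Cy=0=\rho y+B\bar y$. There are four cases.

1. *$C\ne0$ or $|B|\ne\rho$.* Then $\mathfrak z=\ker\varphi^1\cap\ker\varphi^2$, and $\mathfrak a/\mathfrak z$ is the centre of $\mathfrak g/\mathfrak z$.

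2. *$\rho=B=C=0$.* Then $\mathfrak a=\mathfrak z$.

3. *$C=0$, $\rho=|B|=1$ and $B\ne1$.* Write $B=\bar c/c$ and put $\vartheta=c\varphi^2+\bar c\bar\varphi^2$. Then $\mathfrak z=\ker\varphi^1\cap\ker\vartheta$ and $d\vartheta=(c-\bar c)\varphi^{1\bar1}\ne0$. Again $\mathfrak a/\mathfrak z$ is the centre of $\mathfrak g/\mathfrak z$.

4. *$C=0$ and $\rho=B=1$.* Then $d\varphi^2=\varphi^{1\bar1}$ and $d\varphi^3=2\varphi^1\wedge\operatorname{Re}\varphi^2$. So $\mathfrak g$ is the free two-step nilpotent Lie algebra on three generators.

In the first three cases $\mathfrak a$ is a term of the upper central series, and $(*)$ applies.

In the fourth case $\mathfrak a$ is the preimage of a line in $\mathfrak g/[\mathfrak g,\mathfrak g]$, and this line may be irrational. By freeness, linear automorphisms of this quotient near the identity lift to automorphisms of $\mathfrak g$ near the identity. Choose automorphisms $A_j\to\mathrm{id}$ with $A_j\mathfrak a$ rational. The complex structures $J_j=A_jJA_j^{-1}$ converge smoothly to $J$ on $\Gamma\backslash G$, and $(*)$ applies to each of them.

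Suppose a metric $\omega$ for $J$ had $G_1(\omega)<0$ everywhere. For large $j$, its $(1,1)$-part with respect to $J_j$ would be a metric for $J_j$ with $G_1<0$. This contradicts $(*)$. So (6.1) holds in every case. ∎
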